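\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\cC{\mathcal C}
\def\p{\partial}
\def\dl{\delta}
\def\Xbar{\overline X}

\begin{document}
\title{A short proof of the codimension two Fubini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Robles classified the submanifolds $X^n\subset\C\PP^{n+2}$,
$n>2$, whose cubic form lies in the ideal generated by the second
fundamental form. We give a short proof of their theorem that treats all $n$
at once. The main step is valid in any codimension: if the second fundamental
form defines a reduced complete intersection, then $X$ is a complete
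intersection of quadrics.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main result}
Let $X^n\subset\PP^N=\C\PP^N$ be a connected complex submanifold, with Zariski
closure $\Xbar$. In suitable affine coordinates, $X$ is locally a graph
$z=f(x)$. Write $F_j$ for the $j$-th derivative of $f$ at $x$, viewed as a
vector of forms of degree $j$ on $T_xX$, and $|F_j|$ for the vector space
spanned by its components. Thus $II=F_2$ is the projective second fundamental
form. The ideal $I_{\cC_{j,x}}$ generated by $|F_2|,\dots,|F_j|$ does not
depend on the coordinates \cite[\S3.5]{IvL}. Its zero set
$\cC_{j,x}\subset\PP T_xX$ parametrizes the lines with contact of order $j$ at
$x$. For hypersurfaces one has the following classical result \cite{Fub}.

\begin{theorem}[Fubini]\label{thm:fubini}
If $X^n\subset\PP^{n+1}$, and at a general point $II$ has rank at least two and
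$\cC_{2,x}=\cC_{3,x}$, then $\Xbar$ is a quadric.
\end{theorem}

Following Landsberg and Robles \cite{LR}, we say that $X$ satisfies the
\emph{Fubini hypothesis} if
\[
I_{\cC_{2,x}}=I_{\cC_{3,x}}\qquad\text{for general }x\in X.
\]
We give a new proof of their classification.

\begin{theorem}[Landsberg--Robles]\label{thm:main}
Suppose that $X^n\subset\PP^{n+2}$, $n>2$, satisfies the Fubini hypothesis.
Then one of the following holds.
\begin{enumerate}
\item $\Xbar$ is a complete intersection of two quadrics.
\item $X$ is locally foliated by open subsets of quadrics
$Q^{n-1}\subset\PP^n$.
\item $\Xbar$ is a cone over $Seg(\PP^1\times\PP^2)\subset\PP^5$.
\item $X$ is locally foliated by $(n-1)$-folds with one dimensional Gauss
image, and these in turn by open subsets of $(n-2)$-planes.
\item $X$ is locally foliated by open subsets of $(n-1)$-planes.
\item $\Xbar$ is a quadric in a hyperplane.
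\item $\Xbar$ is a linear space.
\end{enumerate}
\end{theorem}

Here ``locally'' means near a general point. In \cite{LR}, a codimension one
foliation is described as a local product of a curve with a leaf.

Call a space of quadratic forms with basis $q_1,\dots,q_c$ \emph{transverse} if
the differentials of the $q_\mu$ are linearly independent on a dense subset of
the affine cone $\{q_1=\dots=q_c=0\}$. Equivalently, the $q_\mu$ define a
reduced complete intersection. Cases (1), (6) and (7) will come from a single
statement, with no restriction on the codimension.

\begin{theorem}\label{thm:ci}
Suppose that $X^n\subset\PP^N$ satisfies the Fubini hypothesis, and that at a
general point $|II|$ is transverse of dimension $c$. Then $\Xbar$ is a complete
intersection of $c$ quadrics in a linear subspace $\PP^{n+c}$.
\end{theorem}

One quadric is transverse exactly when its rank is at least two, so
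Theorem \ref{thm:ci} contains Theorem \ref{thm:fubini}.

\subsection{Related work and problems}

\subsubsection{The proof of Landsberg and Robles}
The only earlier proof of Theorem \ref{thm:main} that we know of is the one in
\cite{LR}, whose arXiv version we refer to. For the most part it reduces to
$n=3$ by linear sections, and it then goes through seven normal forms of a
pencil of conics with moving frames. In the generic case the coefficients of
$F_4$ and $F_5$ are computed. One concludes either from
\cite[Theorem 4.28]{Lci} or from a Frobenius system of $36$ equations on a
manifold of dimension $46$.

Here that computation is replaced by the identity \eqref{eq:quartic}, which
needs neither a normal form nor $F_5$. We also take no linear sections; see
Remark \ref{rem:sections} for a difficulty with them. The idea of treating
special pencils by integrating a hyperplane distribution comes from \cite{LR}.
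No result of that paper is used.

\subsubsection{Other characterizations of quadrics}
Landsberg's generalized Monge system \cite{Lci} detects complete intersections
of quadrics by conditions on $F_3$, $F_4$ and $F_5$, provided $|II|$ has no
linear syzygies. Theorem \ref{thm:ci} says that for transverse $|II|$ the
condition on $F_3$ suffices. We have not found this in the literature. For
hypersurfaces, the affine counterpart is the Pick--Berwald theorem, extended by
Nomizu and Pinkall \cite{NP} to cubic forms divisible by $II$. Our proof shares
the classical strategy of showing that an osculating quadric is constant.

\subsubsection{Higher codimension}
Both parts of ``reduced complete intersection'' are needed in
Theorem \ref{thm:ci}. For the Segre threefold, $\cC_{2,x}$ is reduced but is
not a complete intersection. The transcendental threefold $z_1=x_1x_2$,
$z_2=x_1x_3+e^{x_2}$ satisfies the Fubini hypothesis, and its $\cC_{2,x}$ is a
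nonreduced complete intersection. A classification in codimension three would
require a study of the nets of quadrics that are not transverse.

\subsection{Outline of the proof}\label{sec:outline}
The Fubini hypothesis reads $F_3=-3\theta\,II$ for a matrix $\theta$ of
$1$-forms. We regard $\theta$ as a connection. When $|II|$ is transverse, one
differentiation shows that it is flat, and each parallel section yields a
quadric containing $X$. This proves Theorem \ref{thm:ci}. The case where $|II|$
is spanned by a square is classical and gives (5).

There remain the pencils. Let $C$ be the affine cone over $\cC_{2,x}$, let
$h,k,a,b$ denote linear forms, and put $H=\ker h$. By Lemma \ref{lem:pencils},
a pencil $|II|$ is of one of four types.
\begin{itemize}
\item[(i)] It is transverse.
\item[(ii)] It is $\langle h^2,B\rangle$, where $B|_H$ has rank at least two or
$B=k^2$.
\item[(iii)] It is $\langle hk,\,ha+kb\rangle$, with $h,k,a,b$ independent.
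\item[(iv)] Some irreducible component $L$ of $C$ is a linear subspace of a
hyperplane $H$, with $\dim H/L\le1$ and $\ker II(v,\cdot)=H$ for general
$v\in L$.
\end{itemize}
Type (i) gives (1). In types (ii)--(iv) we show that $H$ is integrable and that
the second fundamental form of a leaf is spanned by one quadric. We obtain (5),
(4) or (2) according as its rank is zero, one or larger. All of this is done in
\S\ref{sec:graph}. Case (3) is a special instance of (5), and in
\S\ref{sec:segre} we show that it occurs whenever $|II|=\langle ha,hb\rangle$
with $h,a,b$ independent.

\section{Graph coordinates}\label{sec:graph}

Let $X$ be the graph of $f=(f_\mu)$ over a ball $U$ in $T=\C^n$. We identify
$X$ with $U$ and its tangent spaces with $T$, and we shrink $U$ freely about a
general point. The rank conditions and normal forms used below are
constructible conditions, so each holds at all general points or at none. If
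one holds, the data exhibiting it can be chosen holomorphically near a general
point, by Sard's theorem applied to the analytic space of admissible choices.
Conclusions about $\Xbar$ follow from local ones by analytic continuation.

A \emph{form} is a holomorphic function of $(x,\xi)\in U\times T$ that is a
homogeneous polynomial in $\xi$. For $w\in T$, let $\p_w$ and $\dl_w$ be the
derivatives in the direction $w$ with respect to $x$ and $\xi$ respectively.
Put $D=\sum\xi_i\,\p/\p x_i$. For a function $g(x)$,
\begin{equation}\label{eq:polar}
\dl_wD^jg=j\,\p_wD^{j-1}g .
\end{equation}
We have $F_j=D^jf$, and we also write $II(u,v)$ and $F_3(u,v,w)$ for the
associated symmetric multilinear maps. Let $q=D^2f$ be the column of quadratic
forms $q_\mu$, and let $C=C_x\subset T$ be their common zero set.

The Fubini hypothesis says that
\begin{equation}\label{eq:fub}
D^3f+3\theta q=0
\end{equation}
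for a square matrix $\theta=\theta(\xi)$ of linear forms. Applying $\dl_w$, and
then polarizing completely, we get
\begin{gather}
\p_wq=-\theta(w)q-\theta\,\dl_wq,\label{eq:dq}\\
F_3(u,v,w)=-\theta(u)II(v,w)-\theta(v)II(u,w)-\theta(w)II(u,v).\label{eq:F3}
\end{gather}

The first consequence is that asymptotic lines lie on $X$
(compare \cite{Lnfac}).

\begin{lemma}\label{lem:lines}
Let $\phi$ be a column of forms with $D\phi=R\phi$ for a matrix of forms $R$.
If $\phi(x,v)=0$, then $\phi(x+tv,v)=0$ whenever $x+tv\in U$. In particular,
under \eqref{eq:fub}, the tangent line in any direction $v\in C_x$ lies on $X$
over $U$.
\end{lemma}

\begin{proof}
The function $t\mapsto\phi(x+tv,v)$ solves a homogeneous linear differential
equation and vanishes at $t=0$. For $\phi=q$, it is the second derivative of
$t\mapsto f(x+tv)$.
\end{proof}

We will also use the following description of hyperplane distributions. Let $h$
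be a linear form that is nonzero at every $x$, and let $H=\ker h$. For vector
fields $u,w$ in $H$, put
\[
S(w,u)=(\p_wh)(u)=-h(\p_wu).
\]
By the Frobenius theorem, $H$ is integrable exactly when $S$ is symmetric. The
conormal space of a leaf $Y\subset X$ in $\PP^N$ is then spanned by $h(dx)$ and
the components of $dz-f'dx$. On the vector $\p_w(u,f'u)$ these take the values
$-S(w,u)$ and $II(w,u)$. Hence
\begin{equation}\label{eq:leaf}
|II_Y|\ \text{ is spanned by $S$ and the restrictions }q_\mu|_H .
\end{equation}

\subsection{Case (i): $|II|$ is transverse}\label{sec:transverse}
We prove Theorem \ref{thm:ci}. Number the components so that $q_1,\dots,q_c$ is
a basis of $|II|$, and let $I$ be the ideal they generate at a given point $x$.
Greek indices run from $1$ to $c$. We use one standard fact from commutative
algebra: an ideal generated by polynomials whose differentials are independent
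on a dense subset of its zero set is radical
\cite[Proposition 18.13 and Theorem 18.15]{Eis}. Thus $I$ is the ideal of $C$.

\begin{lemma}\label{lem:square}
Let $G=\sum a_\mu q_\mu$, where the $a_\mu$ are polynomials on $T$. If
$\dl_wG\in I$ for all $w$, then every $a_\mu$ lies in $I$. In particular, if
the $a_\mu$ are linear forms, they are zero.
\end{lemma}

\begin{proof}
On $C$ we have $\sum a_\mu\dl_wq_\mu=0$ for all $w$. By transversality the
$a_\mu$ vanish on a dense subset of $C$, so they lie in $I$.
\end{proof}

The next lemma is an instance of Cartan's prolongation property
(see \cite{GH,Lsurvey}).

\begin{lemma}\label{lem:const}
If $D^2g=\sum s_\mu q_\mu$ for holomorphic functions $g,s_\mu$ on $U$, then the
$s_\mu$ are constant and $g-\sum s_\mu f_\mu$ is an affine function of $x$.
\end{lemma}

\begin{proof}
Put $G=\sum(Ds_\mu)q_\mu=D^3g-\sum s_\mu D^3f_\mu$. By \eqref{eq:polar},
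\[
\tfrac13\dl_wG=\p_wD^2g-\sum s_\mu\p_wq_\mu=\sum(\p_ws_\mu)q_\mu\in I.
\]
So $Ds_\mu=0$ by Lemma \ref{lem:square}, and then
$D^2(g-\sum s_\mu f_\mu)=0$.
\end{proof}

Applied to the remaining components of $f$, this lemma shows that $X$ lies in a
$\PP^{n+c}$. We may therefore assume that $N=n+c$.

\subsubsection{Determination of $F_4$}
By \eqref{eq:polar}, \eqref{eq:fub} and \eqref{eq:dq},
\[
-\tfrac1{12}\dl_wD^4f=\p_w(\theta q)
=(\p_w\theta)q-\theta\,\theta(w)q-\theta^2\dl_wq .
\]
Adding $\dl_w(\theta^2q)=\theta(w)\theta q+\theta\,\theta(w)q+\theta^2\dl_wq$
gives
\begin{equation}\label{eq:quartic}
\dl_wG=\bigl(\p_w\theta+\theta(w)\theta\bigr)q,
\qquad\text{where }\ G=\theta^2q-\tfrac1{12}D^4f .
\end{equation}
Each component $G_\lambda$ is thus a quartic whose partial derivatives lie in
$I$. It lies in $I$ by Euler's formula, and then in $I^2$ by
Lemma \ref{lem:square}. So
\[
G_\lambda=\tfrac14\sum_{\mu,\nu}s_{\lambda\mu\nu}\,q_\mu q_\nu,
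\qquad s_{\lambda\mu\nu}=s_{\lambda\nu\mu}.
\]
Substitute this in \eqref{eq:quartic}, using $\dl_wq_\nu=2II_\nu(w,\xi)$. By
Lemma \ref{lem:square} the $q_\mu$ satisfy no relation with linear
coefficients, so we may compare the coefficients of $q_\mu$:
\begin{equation}\label{eq:flat}
\bigl(\p_w\theta(\xi)+\theta(w)\theta(\xi)\bigr)_{\lambda\mu}
=\sum_\nu s_{\lambda\mu\nu}\,II_\nu(w,\xi).
\end{equation}
This also shows that the $s_{\lambda\mu\nu}$ are holomorphic in $x$.

\subsubsection{Determination of the quadrics}
The right side of \eqref{eq:flat} is symmetric in $w$ and $\xi$. This is the
integrability condition for the linear system
\[
Dp=p\,\theta
\]
in a row vector $p(x)$. The system therefore has a solution with any prescribed
value at a point. For a solution, $D^2p=p(D\theta+\theta^2)$, so
\eqref{eq:flat} gives
\[
D^2p_\mu=\sum_\nu\sigma_{\mu\nu}q_\nu,\qquad
\sigma_{\mu\nu}=\sum_\lambda p_\lambda s_{\lambda\mu\nu}=\sigma_{\nu\mu}.
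\]
By Lemma \ref{lem:const}, $\sigma$ is constant and
$p_\mu=\ell_\mu+\sum_\nu\sigma_{\mu\nu}f_\nu$ with $\ell_\mu$ affine in $x$.
Set
\[
g=\sum\ell_\mu f_\mu+\tfrac12\sum\sigma_{\mu\nu}f_\mu f_\nu .
\]
The Leibniz rule and \eqref{eq:fub} give
\[
D^3g=p\,D^3f+3(Dp)\,D^2f=p\,(D^3f+3\theta q)=0 .
\]
So $g$ is a polynomial of degree at most two, and $X$ lies on the quadric
\[
Q(x,z)=\sum\ell_\mu(x)z_\mu+\tfrac12\sum\sigma_{\mu\nu}z_\mu z_\nu-g(x)=0 .
\]

Choose coordinates with $0\in U$, $f(0)=0$ and $f'(0)=0$, and let $p(0)$ run
through the standard basis. We obtain quadrics $Q_1,\dots,Q_c$ containing $X$,
with
\[
dQ_\mu|_0=dz_\mu,\qquad Q_\mu(x,0)=-\tfrac12q_\mu(0,x).
\]
Their intersection $W\subset\PP^{n+c}$ is smooth at the origin and agrees with
$X$ near it. Moreover, $W$ meets the $n$-plane $z=0$ in the closure of $C_0$,
a cone of pure dimension $n-c\ge0$ with vertex at the origin. A component of
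$W$ has dimension at least $n$, so it meets this $n$-plane in dimension at
least $n-c$. It therefore contains a component of the cone, and hence the
origin. Thus $W$ is irreducible, and reduced by the fact quoted above. So
$W=\Xbar$, and Theorem \ref{thm:ci} is proved.\qed

\subsection{Rank one Gauss map case}
We include a proof of the following classical fact (see \cite{GH}). It holds in
any codimension and does not need the Fubini hypothesis.

\begin{lemma}\label{lem:rankone}
If $|II|$ is spanned by a square $h^2$, then the Gauss image of $X$ has
dimension one, and $H$ is integrable with linear leaves.
\end{lemma}

\begin{proof}
The kernel of the differential of the Gauss map is the kernel of $II$, which is
$H$. Let $u,w$ be vector fields in $H$ and let $e\in T$. Differentiating
$II(u,w)=0$ along $e$ gives $F_3(u,w,e)=0$. Differentiating $II(u,e)=0$ along
$w$ then gives $II(\p_wu,e)=0$. So $\p_wu\in H$, that is, $S=0$. Now apply
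\eqref{eq:leaf}.
\end{proof}

Together with Theorem \ref{thm:ci}, this proves Theorem \ref{thm:main} when
$\dim|II|\le1$ and when $|II|$ is a transverse pencil.

\subsection{The remaining pencils}
From now on $N=n+2$, $n>2$, and $|II|$ is a pencil.

\begin{lemma}\label{lem:pencils}
A pencil that is not transverse is of type {\rm(ii)}, {\rm(iii)} or {\rm(iv)}.
\end{lemma}

\begin{proof}
Suppose first that the pencil has a common factor, so that it is
$\langle ha,hb\rangle$. The forms $a,b$ do not both vanish on $H$, so we have
type (iv) with $L=H$.

Otherwise $C$ is a complete intersection of degree four. The differentials of
the two quadrics are dependent along some component $Z$ of $C$. Then $Z$ has
multiplicity at least two, and $\deg Z\le2$ by B\'ezout's theorem.

If $\deg Z=2$, then $Z$ is an irreducible quadric spanning a hyperplane $H$.
The pencil has a basis $hk,B$ with $B|_H$ an equation of $Z$. At a general
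$v\in Z$, the differential of $hk$ is $k(v)h$, and that of $B$ is nonzero on
$H$. Dependence forces $k(v)=0$. So $k$ is a multiple of $h$, and we have
type (ii).

If $\deg Z=1$, write $L=Z$. The maps $II(v,\cdot):T/L\to\C^2$, for $v\in L$,
form a linear space of singular $2\times2$ matrices. The matrices in such a
space have a common kernel vector or have their images in a common line. There
are three possibilities.

\emph{The maps are all zero.} We then have a pencil of binary quadrics with no
common factor. It is spanned by two squares, so it is of type (ii).

\emph{They are not all zero, and have a common kernel $H/L$.} This is
type (iv).

\emph{They have no common kernel.} Then some nonzero member $A$ of the pencil
has $L$ in its kernel. Choose a basis $h,k$ of $(T/L)^*$ in which $A$ is $h^2$
or $hk$. A second member is $B=ha+kb$, and $a,b$ are independent on $L$ since
there is no common kernel. This is type (ii) if $A=h^2$, and type (iii) if
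$A=hk$.
\end{proof}

In types (ii)--(iv) the pencil has a basis $A,B$ with $A|_H=0$. For (iv), this
is because $II|_H$ descends to $H/L$. Rewritten in such a basis, which depends
on $x$, equation \eqref{eq:dq} becomes
\begin{align}
\p_wA&=\beta(w)A+\alpha(w)B+\tau\,\dl_wA+\rho\,\dl_wB,\label{eq:A}\\
\p_wB&=\beta'(w)A+\alpha'(w)B+\tau'\dl_wA+\rho'\dl_wB,\label{eq:B}
\end{align}
where the eight coefficients are linear forms. In each type we will find a
function $r$ such that
\begin{equation}\label{eq:star}
\p_wh=r\,\dl_wB\quad\text{on $H$, for all }w\in H .
\end{equation}
In other words, $S$ is a multiple of the bilinear form of $B|_H$.

\subsection{Case (ii)}
Here $A=h^2$. For $w\in H$, equation \eqref{eq:A} reads
\begin{equation}\label{eq:ii}
2h\,\p_wh=\beta(w)h^2+\alpha(w)B+\rho\,\dl_wB .
\end{equation}
Choose $e\in T$ with $h(e)=1$, and with $k(e)=0$ if $B=k^2$. Applying $\dl_e$
and restricting to $H$ gives
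\[
2\,\p_wh=\rho(e)\,\dl_wB+\alpha(w)\,\dl_eB+\rho\,\dl_e\dl_wB\quad\text{on }H .
\]
It suffices to show that the last two terms vanish. If $B=k^2$, this holds
because $\dl_eB=0$.

Suppose instead that $B|_H$ has rank at least two. By \eqref{eq:ii},
$\rho\,\dl_wB=-\alpha(w)B$ on $H$. If $\rho|_H$ were nonzero, the linear forms
$\dl_wB|_H$, $w\in H$, would all be proportional, contrary to the assumption on
the rank. So $\rho|_H=0$, and then $\alpha|_H=0$. This proves \eqref{eq:star}.

\subsection{Case (iii)}
Here $A=hk$ and $B=ha+kb$. Put $L=\{h=k=0\}$ and, for $w\in T$, put
$m_w=h(w)a+k(w)b$. On $L$ the forms $A$, $B$, $\dl_wA$ and $\p_wA$ vanish, and
$\dl_wB=m_w$. So \eqref{eq:A} gives $\rho|_L=0$, say $\rho=rk+r'h$.

Now compare the coefficients of $k$ and of $h$ in \eqref{eq:A}, modulo
$(h,k)^2$. We find that on $L$,
\[
\p_wh=\alpha(w)b+h(w)\tau+r\,m_w,\qquad
\p_wk=\alpha(w)a+k(w)\tau+r'm_w ,
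\]
and therefore
\[
\p_wB=a\,\p_wh+b\,\p_wk=2\alpha(w)ab+(\tau+ra+r'b)\,m_w .
\]
On the other hand, \eqref{eq:B} gives $\p_wB=\rho'm_w$ on $L$. When
$h(w)k(w)\neq0$, the form $m_w$ does not divide $ab$ on $L$. Hence $\alpha=0$.
For $w\in H$, the restriction of \eqref{eq:A} to $H$ is now
$k\,\p_wh=rk\,\dl_wB$, which is \eqref{eq:star}.

\subsection{Case (iv)}
Since $L_x$ is a component of $C_x$ for every $x$, the union of the $L_x$ is a
component of $\{q=0\}\subset U\times T$. (A larger irreducible set containing
it would have fibers of larger dimension.) So the two sets agree near a general
pair $(x,v)$ with $v\in L_x$. By Lemma \ref{lem:lines}, $v\in L_{x+tv}$ for
small $t$. Extend $v$ to a vector field in $L$. Then $v(x+tv)-v(x)$ lies in
$L_{x+tv}$, so $\p_vv\in L$ at $x$.

Let $w$ be a vector field in $H$. We have $II(L,H)=0$, so $F_3(v,v,w)=0$ by
\eqref{eq:F3}. Differentiating $II(v,v)=0$ along $w$, and $II(v,w)=0$ along
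$v$, therefore gives
\[
II(v,\p_wv)=0,\qquad II(v,\p_vw)=-II(\p_vv,w)=0 .
\]
Since $\ker II(v,\cdot)=H$, this says that $S(w,v)=S(v,w)=0$. By continuity the
same holds for all $v\in L$, so $S$ descends to $H/L$. If $L=H$, then $S=0$.
Otherwise $H/L$ is a line, on which $B$ is nonzero because $L$ is a component
of $C$. In both cases \eqref{eq:star} follows.

\subsection{The leaves}\label{sec:leaves}
We now finish the proof of Theorem \ref{thm:main}. By \eqref{eq:star}, $S$ is
symmetric, so $H$ is integrable. By \eqref{eq:leaf}, every leaf $Y$ has
$|II_Y|=\langle B|_H\rangle$.

If $B|_H=0$, the leaves are linear and we are in case (5). If $B|_H$ has rank
one, Lemma \ref{lem:rankone} applies to the leaves and we are in case (4).

Suppose that $B|_H$ has rank at least two. Taking $w=\xi$ in \eqref{eq:star}
and \eqref{eq:B}, and recalling that $h$ divides $A$, we see that $Dh$ and $DB$
lie in the ideal $(h,B)$. Let $v\in T$ satisfy $h(v)=B(v)=0$ at a point of $Y$.
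By Lemma \ref{lem:lines}, the line in the direction $v$ lies on $X$ and remains
tangent to $H$, so it lies on $Y$. The cubic forms of $Y$ therefore vanish on
the zero set of $B|_H$. As $B|_H$ has no repeated factor, it divides them. Thus
$Y$ satisfies the Fubini hypothesis. By Theorem \ref{thm:ci} with $c=1$, it is
an open subset of a quadric in a $\PP^n$, and we are in case (2).\qed

\begin{remark}\label{rem:sections}
Type (iii) exists only for $n\ge4$, and it shows that property (4) need not
pass from a general linear section back to $X$. Consider the fourfold
$z_1=x_1x_2$, $z_2=x_1x_3+x_2x_4$. A general hyperplane section is of
type (iv) with $\dim H/L=1$, so it satisfies (4). The fourfold does not, since
its $|II|$ contains a quadric of rank four, which has rank at least two on
every hyperplane. It does satisfy (1) and (2), in agreement with
Theorem \ref{thm:main}.
\end{remark}

\section{Recognition of the Segre cones}\label{sec:segre}

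It remains to locate case (3) among the scrolls of case (5). We use the
classical description of the Segre threefold by the lines meeting three planes.
A related argument for Segre varieties is sketched in \cite{Lsurvey}.

\begin{proposition}
In Theorem \ref{thm:main}, suppose that $|II|=\langle ha,hb\rangle$ at a
general point, with $h,a,b$ independent. Then $\Xbar$ is a cone over
$Seg(\PP^1\times\PP^2)$, with empty vertex if $n=3$.
\end{proposition}

\begin{proof}
By \S\ref{sec:leaves}, the leaves of $H$ are open subsets of $(n-1)$-planes.
The space $M=\{a=b=0\}$ has dimension $n-2$ and lies in $C$ but not in $H$.
Fix $x_0\in U$ and $v_0\in M_{x_0}\setminus H_{x_0}$. Use
Lemma \ref{lem:lines} and the implicit function theorem to choose a
neighborhood $U'$ of $x_0$ with the following property: for $x\in U'$ and
$v\in M_x$ near $v_0$, the line through $x$ in the direction $v$ lies on $X$
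over $U$ and crosses every leaf that meets $U'$. Call these lines
\emph{transversals}.

Let $\Lambda_0,\Lambda_1,\Lambda_2$ be the spans of three distinct leaves that
meet $U'$. Each transversal lies in the span of any two of them. The
transversals cover $U'$, and $X$ lies in no hyperplane because $\dim|II|=2$. So
any two of the $\Lambda_i$ span $\PP^{n+2}$, and $K=\Lambda_0\cap\Lambda_1$ has
dimension $n-4$.

We claim that $K\subset\Lambda_2$. For $x\in U'$ outside
$\Lambda_0\cup\Lambda_1$, the transversals through $x$ span an $(n-2)$-plane
tangent to $X$ at $x$. It is contained in
$\langle x,\Lambda_0\rangle\cap\langle x,\Lambda_1\rangle$, which also has
dimension $n-2$. The two are thus equal. Hence each point
$\kappa=[\kappa_0:\kappa':\kappa'']$ of $K$ lies in every tangent space of $X$,
that is,
\[
\kappa''-\kappa_0f(x)=f'(x)(\kappa'-\kappa_0x)\qquad\text{for all }x .
\]
Differentiating gives $II(\kappa'-\kappa_0x,\cdot)=0$. The kernel of $II$ is
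contained in $H$, so the direction from $x$ to $\kappa$ is tangent to the leaf
through $x$. Thus $\kappa$ lies in the span of every leaf, which proves the
claim.

Projection from $K$ sends the $\Lambda_i$ to three pairwise disjoint planes in
$\PP^5$. We may identify $\C^6$ with $\C^2\otimes\C^3$ so that these planes
correspond to $e_0\otimes\C^3$, $e_1\otimes\C^3$ and $(e_0+e_1)\otimes\C^3$. A
transversal meets the three leaves in distinct points, which we may represent
by vectors $y_0$, $y_1$ and $y_0+y_1$. Then $y_0$ and $y_1$ project to
$e_0\otimes y$ and $e_1\otimes y$ for one and the same $y\in\C^3$. So every
transversal lies on the cone over $Seg(\PP^1\times\PP^2)$ with vertex $K$. This
cone is irreducible of dimension $n$, and hence equals $\Xbar$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

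\bibitem{Fub} G. Fubini, \emph{Studi relativi all'elemento lineare proiettivo
di una ipersuperficie}, Rend. Accad. Naz. Lincei (1918), 99--106.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Algebraic geometry and local
differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979),
355--452.

\bibitem{IvL} T. Ivey and J.M. Landsberg, \emph{Cartan for beginners}, Graduate
Studies in Mathematics 61, Amer. Math. Soc., 2003.

\bibitem{Lci} J.M. Landsberg, \emph{Differential-geometric characterizations of
complete intersections}, J. Differential Geom. \textbf{44} (1996), 32--73;
arXiv:alg-geom/9407002.

\bibitem{Lnfac} J.M. Landsberg, \emph{Lines on projective varieties}, J. Reine
Angew. Math. \textbf{562} (2003), 1--3.

\bibitem{Lsurvey} J.M. Landsberg, \emph{Differential geometry of submanifolds
of projective space}, arXiv:math/0609507.

\bibitem{LR} J.M. Landsberg and C. Robles, \emph{Fubini's theorem in
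codimension two}, J. Reine Angew. Math. \textbf{631} (2009), 221--235;
arXiv:math/0509227.

\bibitem{NP} K. Nomizu and U. Pinkall, \emph{Cubic form theorem for affine
immersions}, Results Math. \textbf{13} (1988), 338--362.

\end{thebibliography}
\end{document}
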